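\documentclass{article}
\usepackage{amsmath,fullpage,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Inverting the Miura transformation for all smooth solutions\\ of the extended noncommutative KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Miura transformation between the extended noncommutative (nc) KP and mKP equations has been verified on their quasiwronskian and quasigrammian solutions. We establish it for all smooth solutions over any finite-dimensional algebra and prove that it is onto: every smooth solution of the extended nc KP equation has a nonsingular Miura preimage on every relatively compact box. No smallness, decay, periodicity or analyticity is assumed. The proof constructs exact eigenfunctions of the Lax pair with Baker--Akhiezer asymptotics. These also give nonsingular quasiwronskian solutions of every order on an arbitrary seed. An explicit real solution with one source shows that relative compactness cannot be dropped.
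\end{abstract}

{\bf Keywords:} extended nc KP equation, extended nc mKP equation, Miura transformation, Baker--Akhiezer function, quasiwronskian solutions, variation of constants

\section{Introduction}

Many soliton equations remain integrable when their fields take values in a noncommutative algebra, and their explicit solutions are then expressed by quasideterminants \cite{GGRW,GN,GNS}. A second way to enlarge a soliton equation is to add self-consistent sources \cite{Mel}. Applying both to the KP equation gives the extended nc KP equation \cite{CDM,WLL,MLC}
\begin{equation}\label{KP}
\begin{split}
&\mathcal K(v):=(v_t+v_{xxx}+3v_x^2)_x+3v_{yy}-3[v_x,v_y]=-2(qr)_x,\\
&q_y=q_{xx}+v_xq,\qquad r_y=-r_{xx}-rv_x .
\end{split}
\end{equation}
Here $q$ is a row and $r$ a column of length $M\ge0$, the number of sources.

Its modified counterpart, obtained by Muhammad, Li and Cui \cite{MLC}, is the extended nc mKP equation
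\begin{equation}\label{mKP}
\begin{split}
&W_x-w_y+[w,W]=0,\\
&\mathcal M(w,W):=w_t+w_{xxx}-6ww_xw+3W_y+3[w_x,W]_+-3[w_{xx},w]-3[W,w^2]\\
&\hphantom{\mathcal M(w,W):}=-(\phi\psi)_x-[w,\phi\psi],\\
&\phi_y=\phi_{xx}+2w\phi_x,\qquad \psi_y=-\psi_{xx}+2\psi_xw ,
\end{split}
\end{equation}
with a row $\phi$ and a column $\psi$. The entries of $r$ and $\psi$ are written $r_i^\dagger$ and $\varphi_i^\dagger$ in \cite{MLC}. That paper constructs quasiwronskian and quasigrammian solutions of both systems from the zero seed by variation of constants. It then observes that these solutions are linked by the Miura transformation
\begin{equation}\label{MT}
w=G^{-1}G_x,\quad W=G^{-1}G_y,\qquad
v_x=G(W-w_x-w^2)G^{-1},\quad q=G\phi,\quad r=-\psi_xG^{-1}.
\end{equation}
This leaves a basic question. Which solutions of \eqref{KP}, beyond these two families, come from nonsingular solutions of \eqref{mKP}?

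The algebraic side of the question is well understood. Miura transformations without sources are treated in \cite{GHSS,OR} and, in the nc setting, in \cite{Kup,DM,GNS}. The commutative case with sources is treated in \cite{OC,XZ2} and \cite[Theorem 2]{LLJZ}. The passage from KP to mKP is a gauge transformation by an invertible common eigenfunction of the two Lax operators, and this eigenfunction has to be supplied. For the KdV equation it is found from ordinary differential equations, and the range of the Miura map is studied in \cite{GSS,KPST}. For the KP equation it must solve an overdetermined system of partial differential equations. Such eigenfunctions are available in inverse scattering theory \cite{Wick}, and the scalar source-free Miura map has been analysed in spaces of functions that decay on the plane \cite{KM,Pom}. We know of no existence result for an arbitrary smooth solution, even locally, in the scalar case and with $M=0$.

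In this paper we prove that every smooth solution of \eqref{KP} has invertible eigenfunctions on every relatively compact box (Theorem \ref{BA}). It follows that \eqref{MT} is defined on all smooth solutions of \eqref{mKP} and reaches, on such boxes, all smooth solutions of \eqref{KP}. We also show that it is not onto on $\R^3$ (Theorem \ref{main}). The existence proof adapts two ideas from inverse problems: exponential weights with a large parameter \cite{SU}, and a Fourier lattice that avoids the zeros of a symbol \cite{Hah}. The new step, which handles two equations at once, is a division lemma with control of supports (Lemma \ref{div}).

Section 2 fixes notation and derives two identities. Section 3 constructs eigenfunctions of the extended nc KP equation and applies them to variation of constants. Section 4 relates eigenfunctions to the extended nc mKP equation. Section 5 contains the theorem on the Miura transformation, and Section 6 concludes. The symbol estimates are proved in the Appendix.

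\section{Preliminaries}

\subsection{Notation}
Throughout, $\A$ is a finite-dimensional associative algebra with unit over $\R$. Examples are $\R$, $\mathbb C$, the quaternions, matrix algebras and finitely generated Grassmann algebras. Functions take values in $\A$, or in rows or columns over $\A$. Smooth means $C^\infty$, and invertible means invertible at every point. A \emph{box} is a product of three open intervals, possibly unbounded, in the variables $(x,y,t)$. We write $V\Subset U$ if $\overline V$ is a compact subset of $U$, and $\p=\p_x$. The only quasideterminants needed are
\[
\begin{vmatrix}A&B\\ C&\boxed{d}\end{vmatrix}=d-CA^{-1}B .
\]

\subsection{Eigenfunctions}
Given smooth $v,q,r$, put $u=v_x$, $c=3v_{xx}+3v_y$ and
\[
L_0=\p_y-\p^2,\qquad L=L_0-u,\qquad B=\p_t+4\p^3+6u\p+c .
\]
The Lax pair of \eqref{KP} is $LG=0$, $BG=q\,\p^{-1}(rG)$. To give the last term a precise meaning, we introduce a column $\Omega$ and define $E(G,\Omega)=(E_1,\dots,E_4)$ by
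\begin{equation}\label{E}
E_1=LG,\qquad E_2=BG-q\Omega,\qquad E_3=\Omega_x-rG,\qquad E_4=L_0\Omega+2r_xG .
\end{equation}
We call $G$ an \emph{eigenfunction} with \emph{potential} $\Omega$ if $E(G,\Omega)=0$. The conditions $E_3=E_4=0$ are the usual equations $\Omega_x=rG$, $\Omega_y=rG_x-r_xG$ of a squared eigenfunction potential.

\subsection{Two useful identities}
The functions
\[
e_1=\mathcal K(v)+2(qr)_x,\qquad e_2=q_y-q_{xx}-uq,\qquad e_3=r_y+r_{xx}+ru
\]
all vanish exactly when $(v,q,r)$ solves \eqref{KP}. For arbitrary smooth $v,q,r$ and arbitrary distributions $G,\Omega$, we have
\begin{equation}\label{J}
\begin{split}
J_1(E)&:=BE_1-LE_2-qE_4+2q_xE_3=e_2\Omega-e_1G,\\
J_2(E)&:=\p E_4-L_0E_3-rE_1=e_3G .
\end{split}
\end{equation}
Indeed, the commutator $[L,B]$ is multiplication by $\mathcal K(v)$. Hence
\[
BE_1-LE_2=-\mathcal K(v)G+e_2\Omega+qL_0\Omega-2q_x\Omega_x ,
\]
and substituting $L_0\Omega=E_4-2r_xG$ and $\Omega_x=E_3+rG$ gives the first identity. The second follows from
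\[
\p E_4-L_0E_3=2(r_xG)_x+L_0(rG)=(r_y+r_{xx})G+rL_0G .
\]

\section{The extended nc KP equation}

Put $\xi=kx+k^2y-4k^3t$. The main work of the paper is the following existence theorem.

\begin{thm}\label{BA}
Let $(v,q,r)$ be a smooth solution of \eqref{KP} on a box $U$, and let $V\Subset U$ be a box. For every sufficiently large real $k$ there is a smooth eigenfunction $G_k$ on $V$, with a smooth potential $\Omega_k$, such that as $k\to+\infty$
\begin{equation}\label{asy}
e^{-\xi}G_k\sim 1-\frac{v}{2k}+\sum_{n\ge2}g_nk^{-n},\qquad e^{-\xi}\Omega_k\sim\sum_{n\ge1}\omega_nk^{-n}.
\end{equation}
The coefficients are smooth on $U$. The expansions hold uniformly on $V$, together with all derivatives in $x,y,t$. In particular, $G_k$ is invertible for large $k$.
\end{thm}

\subsection{Formal eigenfunctions}
We first construct the series in \eqref{asy}. This is the familiar formal Baker--Akhiezer function \cite{Dic}.

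\begin{lem}\label{formal}
There are formal series $g=1-v/(2k)+\sum_{n\ge2}g_nk^{-n}$ and $\omega=\sum_{n\ge1}\omega_nk^{-n}$, with coefficients smooth on $U$, such that $E(e^\xi g,e^\xi\omega)=0$.
\end{lem}

\begin{proof}
For any $g$, take $\omega=(k+\p)^{-1}(rg)$, expanded in powers of $k^{-1}$. Then $E_3=0$, and \eqref{J} gives
\begin{equation}\label{fJ}
e^{-\xi}E_4=(k+\p)^{-1}(re^{-\xi}E_1),\qquad (B+6kL)E_1-L(E_2+6kE_1)=qE_4 .
\end{equation}
Direct computation shows that
\[
e^{-\xi}Le^{\xi}=L-2k\p,\qquad e^{-\xi}(B+6kL)e^\xi=B+6k(\p_y+\p^2).
\]
Suppose that $g=\sum_{j\le n}g_jk^{-j}$ satisfies
\[
e^{-\xi}E_1=p\,k^{-n}+O(k^{-n-1}),\qquad e^{-\xi}(E_2+6kE_1)=p'k^{-n}+O(k^{-n-1}).
\]
This holds for $n=0$ and $g=1$, with $p=-u$ and $p'=c$. The coefficient of $k^{1-n}$ in the second equation of \eqref{fJ} gives $3(p_y+p_{xx})+p'_x=0$. This is the compatibility condition of
\[
\p_xg_{n+1}=\tfrac12p,\qquad \p_yg_{n+1}=-\tfrac16p'-\tfrac12p_x ,
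\]
so that system has a smooth solution on the box $U$. Adding $g_{n+1}k^{-n-1}$ to $g$ removes $p$ and $p'$, which completes the induction. For $n=0$ we may take $g_1=-v/2$.
\end{proof}

Call a family of functions \emph{negligible} in a given norm if that norm is $O(k^{-N})$ for every $N$. Fix a box $Q=\Gamma\times I$, with $\Gamma=(x_0,x_1)\times(y_0,y_1)$, such that $V\Subset Q\Subset U$. Fix also a scalar function $\zeta\in C_c^\infty(U)$ equal to $1$ near $\overline Q$.

Choose $2\le k_1<k_2<\cdots\to\infty$ so that the $C^n$ norms of $g_n$ and $\omega_n$ on $\operatorname{supp}\zeta$ are at most $k_n$. Define the finite sums
\[
\hat g=1+\sum_{k_n\le k}g_nk^{-n},\qquad \hat\omega=\sum_{k_n\le k}\omega_nk^{-n}.
\]
Their terms with $n>N$ contribute at most $2k^{-N}$ in $C^N$. So $\hat g$ and $\hat\omega$ have the expansions \eqref{asy} on $\operatorname{supp}\zeta$, and $e^{-\xi}E(e^\xi\hat g,e^\xi\hat\omega)$ is negligible there in every $C^n$ norm. It remains to remove this error on $Q$.

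\subsection{Exact eigenfunctions}

\subsubsection{Weights and symbols}
Define $\lambda>0$ and a weight $\chi$ by
\[
\lambda^3+\lambda=k^3,\qquad \chi=(\lambda-1)x+\lambda^2y-4k^3t .
\]
For large $k$, both $k-\lambda$ and $k^2-\lambda^2$ lie in $(0,1)$. Thus $e^{\pm(\xi-\chi)}$ and all their derivatives are bounded on compact sets, uniformly in $k$. Hence
\begin{equation}\label{a}
a=(a_1,\dots,a_4):=-\zeta e^{-\chi}E(e^\xi\hat g,e^\xi\hat\omega)
\end{equation}
is negligible in every $C^n$ norm.

For the rest of Section 3.2 we make three changes.
\begin{itemize}
\item We replace $v,q,r$ by $\zeta v,\zeta q,\zeta r$. Then $e_1,e_2,e_3$ have compact support and vanish on $Q$.
\item We fix $P_0$ with $\operatorname{supp}\zeta\subset\{|y|<P_0/2\}$ and work on the cylinder $\mathcal C=\R\times(\R/P\mathbb Z)\times\R$. The period $P\in[P_0,2P_0]$ will depend on $k$.
\item We replace each operator $A$ by $e^{-\chi}Ae^\chi$ and keep its name.
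\end{itemize}
The last change means that $\p,\p_y,\p_t$, when acting on unknowns, become
\[
\kappa=\p+\lambda-1,\qquad \eta=\p_y+\lambda^2,\qquad \tau=\p_t-4k^3 .
\]
We use the same letters for their Fourier symbols. With $b(z)=\tau+4z^3$, we now have
\[
L_0=\eta-\kappa^2,\qquad L=L_0-u,\qquad B=b(\kappa)+6u\kappa+c ,
\]
and \eqref{J} remains valid. Let $\mu=\sqrt\eta$, with $\re\mu>0$. Then $\re\mu\ge\lambda$, so
\begin{equation}\label{sign}
\re(\kappa+\mu)\ge1,\qquad \re(\kappa-\mu)\le-1 .
\end{equation}
Below, $k$ is large and $C$ denotes constants independent of $k$. The next lemma is proved in the Appendix.

\begin{lem}\label{sym}
The period $P$ can be chosen so that, at all Fourier frequencies of $\mathcal C$ and for $z=\pm\mu$,
\[
\frac1{|\eta-\kappa^2|}+\frac1{|\kappa|}+\frac{|\kappa|}{|b(\kappa)|}+\frac1{|b(z)|}\left(1+\frac{|z|^2}{|\kappa+z|^2}\right)\le\frac C\lambda .
\]
\end{lem}

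Give $\A\otimes_\R\mathbb C$ a Hermitian norm. Let $H_n$ be the space of functions on $\mathcal C$, with values in $\A\otimes_\R\mathbb C$ or in columns over it, for which
\[
\|h\|_n=\sum_{j=0}^n\varepsilon_n^{\,j}\|\p_t^jh\|_{L^2}<\infty .
\]
The norm of a Fourier multiplier on $H_n$ is at most the supremum of its modulus. Only finitely many coefficient functions enter the operators below, and they do not depend on $k$. By the Leibniz rule we can choose $\varepsilon_n>0$ so small that each of them acts on $H_n$ with norm at most $1$ plus its operator norm on $L^2$. As a result, \emph{the operator bounds on $H_n$ below, and the lower bound required of $k$, do not depend on $n$}.

By Lemma \ref{sym}, the operators $L_0^{-1}$ and $L^{-1}=(1-L_0^{-1}u)^{-1}L_0^{-1}$ have norm at most $C/\lambda$ on $H_n$. The same estimate shows that $L_0$ and $L$ are injective on the ordinary Sobolev space $H^{-3}(\mathcal C)$.

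\subsubsection{A division lemma}
Let $D=\Gamma\times\R$, and let $H_n^0$ be the closed subspace of $H_n$ consisting of the functions that vanish on $D$.

\begin{lem}\label{div}
There are linear maps $h_1\mapsto(f_1,f_2)$ and $h_2\mapsto(f_3,f_4)$, defined on $H_0^0$, such that all $f_j$ vanish on $D$ and
\[
Bf_1-Lf_2=h_1,\qquad \kappa f_4-L_0f_3=h_2 .
\]
Moreover $f_2\in H^{-1}(\mathcal C)$ and, for every $n$,
\[
\|f_1\|_n\le\frac C\lambda\|h_1\|_n,\qquad \|f_3\|_n+\|f_4\|_n\le\frac C\lambda\|h_2\|_n .
\]
\end{lem}

\begin{proof}
Split $h\in H_n^0$ as $h_++h_-+h_0$ by restricting it to $x\ge x_1$, to $x\le x_0$ and to $x_0<x<x_1$. The piece $h_0$ vanishes for $y_0<y<y_1$, and multipliers depending only on $\kappa,\tau$ preserve this property.

To $h_\pm$ we attach the root $z=\pm\mu$, so that $L_0=(z-\kappa)(z+\kappa)$. By \eqref{sign}, on each Fourier mode in $y$ the operator $(\kappa+z)^{-1}$ is an integral over $x'<x$ if $z=\mu$, and over $x'>x$ if $z=-\mu$. It therefore preserves support in the half-space that carries $h_\pm$. So do $\kappa$ and all multipliers depending only on $\eta,\tau$. The same is then true of
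\[
X_\pm=\frac1{b(z)},\qquad Y_\pm=-\frac4{b(z)}\left(\kappa+\frac{z^2}{\kappa+z}\right),\qquad Z_\pm=-\frac{2(\kappa+2z)}{(\kappa+z)^2\,b(z)} .
\]
Using $b(\kappa)=b(z)+4(\kappa-z)(\kappa^2+\kappa z+z^2)$, we find
\begin{equation}\label{bez}
b(\kappa)X_\pm-L_0Y_\pm=1,\qquad 6\kappa X_\pm+Y_\pm=\frac{2(\kappa-z)(\kappa+2z)}{(\kappa+z)\,b(z)}=L_0Z_\pm .
\end{equation}
Also $\kappa Z_\pm=-2b(z)^{-1}\bigl(1-z^2(\kappa+z)^{-2}\bigr)$. By Lemma \ref{sym}, the symbols $X_\pm$, $\kappa Z_\pm$ and $Z_\pm$ are $O(1/\lambda)$. Since $|Y_\pm|\le C(|\kappa|+|\eta|)$, the operator $Y_\pm$ maps $L^2$ to $H^{-1}$.

Put
\[
F_1h=b(\kappa)^{-1}h_0+\sum_\pm X_\pm h_\pm,\qquad F_2h=\sum_\pm\bigl(Y_\pm h_\pm+uZ_\pm h_\pm\bigr).
\]
Both vanish on $D$. For any $f$ we have $L(uf)=uL_0f-2u_x\kappa f+(u_y-u_{xx}-u^2)f$. Together with \eqref{bez}, this gives $BF_1h-LF_2h=h+\mathcal Rh$, where
\[
\mathcal Rh=(6u\kappa+c)\,b(\kappa)^{-1}h_0+\sum_\pm\bigl(cX_\pm+2u_x\kappa Z_\pm-(u_y-u_{xx}-u^2)Z_\pm\bigr)h_\pm .
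\]
Note that the term $uZ_\pm h_\pm$ in $F_2$ has cancelled $u(6\kappa X_\pm+Y_\pm)h_\pm$, which is not small. The operator $\mathcal R$ maps $H_n^0$ to itself with norm at most $C/\lambda$. So we may take $f_j=F_j(1+\mathcal R)^{-1}h_1$ for $j=1,2$.

For the second equation, split $h=h_2$ in the same way and put, with $z=-\mu$,
\[
f_4=\kappa^{-1}(h_++h_0)+z^{-1}h_-,\qquad f_3=-z^{-1}(\kappa+z)^{-1}h_- .
\]
These vanish on $D$, because $\kappa^{-1}$ is an integral over $x'<x$. The equation follows from $\kappa/z+(z-\kappa)/z=1$. The bounds follow from $|z|\ge\lambda$, $|\kappa|\ge\lambda-1$ and \eqref{sign}.
\end{proof}

\subsubsection{Proof of Theorem \ref{BA}}
\emph{Step 1: a fixed point.} Given $h=(h_1,h_2)$ with components in $H_n^0$, let $f=(f_1,\dots,f_4)$ be given by Lemma \ref{div}. Define
\begin{equation}\label{corr}
G'=L^{-1}(a_1+f_1),\qquad \Omega'=L_0^{-1}(a_4+f_4-2r_xG'),
\end{equation}
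and define $\Phi(h)=(\Phi_1,\Phi_2)$ by
\[
\Phi_1=e_2\Omega'-e_1G'+qf_4-2q_xf_3-J_1(a),\qquad \Phi_2=e_3G'+rf_1-J_2(a).
\]
The map $\Phi$ is affine. Its linear part has norm at most $C/\lambda$, and $\Phi(0)$ is negligible in $H_n$. For large $k$, the equation
\begin{equation}\label{fix}
h=\mathbf 1_{\mathcal C\setminus D}\,\Phi(h)
\end{equation}
therefore has a unique solution in $H_n^0$. By uniqueness in $H_0^0$, it is the same for all $n$. The corresponding $G'$ and $\Omega'$ belong to every $H_n$ and are negligible there.

\emph{Step 2: the equations hold on $Q$.} On $Q$ the functions $e_j$ and $f_j$ vanish. So do $J_1(a)$ and $J_2(a)$, by \eqref{a} and \eqref{J}. Hence $\Phi(h)=0$ on $Q$. By \eqref{fix}, $\Phi(h)-h=\mathbf 1_D\Phi(h)$ then vanishes on the whole slab $\{t\in I\}$ of $\mathcal C$.

Let $d=E(G',\Omega')-a-f$, whose components lie in $H^{-3}(\mathcal C)$. By \eqref{corr}, $d_1=d_4=0$. By \eqref{J} and Lemma \ref{div},
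\[
-Ld_2+2q_xd_3=J_1(d)=\Phi_1-h_1,\qquad -L_0d_3=J_2(d)=\Phi_2-h_2 .
\]
Multiply by any scalar $\rho(t)\in C_c^\infty(I)$, which commutes with $L_0$ and $L$. The injectivity of these operators gives first $\rho d_3=0$ and then $\rho d_2=0$. Since $f$ vanishes on $Q$, we conclude that
\begin{equation}\label{onQ}
E(G',\Omega')=a\quad\text{on }Q .
\end{equation}

\emph{Step 3: smoothness.} The first and fourth equations of \eqref{onQ} form a system for $\Psi=(G',\Omega')$,
\[
(1+\p_y-\p^2)\Psi=A_1\Psi_x+A_0\Psi+(a_1,a_4),
\]
in which $A_0$, $A_1$ and all their derivatives are $O(\lambda)$. Let $(\beta,\nu,\gamma)$ be the Fourier variables of $(x,y,t)$. Let $\|\cdot\|_{s,n}$ be the Sobolev norm on $\R^3$ with weight $(1+\beta^2+|\nu|)^{s/2}(1+|\gamma|)^n$. The symbol $1+i\nu+\beta^2$ is comparable in modulus to $1+\beta^2+|\nu|$. The commutator of $\p_y-\p^2$ with a cutoff function contains at most one $x$-derivative. Hence, for $\rho,\rho'\in C_c^\infty(Q)$ with $\rho'=1$ near $\operatorname{supp}\rho$,
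\[
\|\rho\Psi\|_{s+1,n}\le C\|(1+\p_y-\p^2)(\rho\Psi)\|_{s-1,n}\le C_{s,n,\rho}\bigl(\lambda\|\rho'\Psi\|_{s,n}+\|a\|_{s,n}\bigr).
\]
By Step 1, $\|\rho\Psi\|_{0,n}$ is finite and negligible for all $\rho$ and $n$. By induction the same holds for every integer $s\ge0$. By Sobolev embedding, $\Psi$ is smooth on $Q$ and negligible in every $C^n(\overline V)$.

We now undo the conjugation. All coefficients take values in $\A$, so we may take real parts in $\A\otimes_\R\mathbb C$. By \eqref{a} and \eqref{onQ},
\[
G_k=e^\xi\hat g+e^\chi\re G',\qquad \Omega_k=e^\xi\hat\omega+e^\chi\re\Omega'
\]
satisfy $E(G_k,\Omega_k)=0$ on $V$ and have the expansions \eqref{asy}. \qed

\subsection{Variation of constants on an arbitrary seed}
Let $(v,q,r)$ solve \eqref{KP}. Call $(G,\Omega)$ a \emph{pair with defect} $h$ if $E(G,\Omega)=(0,h,0,0)$. Then $Lh=0$ by \eqref{J}. For example, if $f$ and $g$ are eigenfunctions, then $f+g\,C(t)$, with the same combination of potentials, has defect $g\dot C$.

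The following Darboux transformation is essentially that of \cite{XZ1,LLJZ,WLL}. We include a proof because we need it for an arbitrary defect.

\begin{prop}\label{DT}
Let $(\theta,\Omega_\theta)$ be a pair with defect $h$, with $\theta$ invertible. Put $\sigma=\theta_x\theta^{-1}$ and $T=\p-\sigma$. Then
\[
\tilde v=v+2\sigma,\qquad \tilde q=(Tq,\;Th),\qquad \tilde r=-\begin{pmatrix}\Omega_\theta\\1\end{pmatrix}\theta^{-1}
\]
solves \eqref{KP} with $M+1$ sources, and its Lax operators satisfy
\begin{equation}\label{int}
\tilde LT=TL,\qquad \tilde BT=TB+\tilde q\tilde r-qr .
\end{equation}
A pair $(G,\Omega)$ with defect $h'$ is carried to the pair $\bigl(TG,\binom\Omega0+\tilde rG\bigr)$ with defect $Th'$.
\end{prop}

\begin{proof}
The equation $L\theta=0$ gives $\sigma_y=\sigma_{xx}+2\sigma_x\sigma+u_x+[u,\sigma]$. On expanding, $\tilde LT-TL$ has order zero. The operator $R=\tilde BT-TB$ has order at most one, and its coefficient of $\p$ is $6(\sigma_y-\sigma_{xx}-2\sigma_x\sigma-u_x-[u,\sigma])=0$. We apply both operators to $\theta$ and use $T\theta=0$. The first is then seen to vanish, and
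\[
R=-\bigl(T(q\Omega_\theta+h)\bigr)\theta^{-1}=\tilde q\tilde r-qr .
\]
This proves \eqref{int}. It follows that $[\tilde L,\tilde B]T=T[L,B]+\tilde LR-RL$. The coefficient of $\p$ gives $\mathcal K(\tilde v)=\mathcal K(v)-2R_x=-2(\tilde q\tilde r)_x$. Also $\tilde L\tilde q=0$, because $Lq=0$ and $Lh=0$.

When $E_3=0$, the condition $E_4=0$ reads $(\p_y+\p^2)\Omega=2rG_x$. Applying this to $\Omega_\theta$ and using $(\p_y+\p^2)\theta^{-1}=-\theta^{-1}\tilde v_x$, we obtain the equation for $\tilde r$. The function $S=\theta^{-1}G$ satisfies $S_x=\theta^{-1}TG$ and $(\p_y+\p^2)S=2\theta^{-1}(TG)_x$. Hence $\tilde\Omega=\binom{\Omega-\Omega_\theta S}{-S}$ satisfies $\tilde\Omega_x=\tilde r\,TG$ and $(\p_y+\p^2)\tilde\Omega=2\tilde r(TG)_x$. Finally, $\tilde LTG=0$ and $\tilde BTG=T(q\Omega+h')+RG=\tilde q\tilde\Omega+Th'$.
\end{proof}

Theorem \ref{BA} shows that this transformation can always be iterated without singularities. For $\Theta=(\theta_1,\dots,\theta_N)$, write $\hat\Theta=(\p^{i-1}\theta_j)_{i,j\le N}$. For a function $f$, write $\hat f=(f,\dots,\p^{N-1}f)^T$, and let $\mathbf e_N=(0,\dots,0,1)^T$.

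\begin{cor}\label{QW}
Let $(v,q,r)$ be a smooth solution of \eqref{KP} on $U$, and let $V\Subset V'\Subset U$ be boxes. Take any eigenfunctions $g_1,\dots,g_N$ on $V'$ and any smooth functions $C_1(t),\dots,C_N(t)$. Then there are eigenfunctions $f_1,\dots,f_{N+1}$ such that, with $\theta_i=f_i+g_iC_i(t)$, the quasiwronskians
\[
v[N]=v-2\begin{vmatrix}\hat\Theta&\mathbf e_N\\ \p^N\Theta&\boxed0\end{vmatrix},\qquad
G[N]=\begin{vmatrix}\hat\Theta&\hat f_{N+1}\\ \p^N\Theta&\boxed{\p^Nf_{N+1}}\end{vmatrix}
\]
are smooth on $V$. The function $v[N]$ solves \eqref{KP} with at most one additional source for each nonconstant $C_i$, and $G[N]$ is an invertible eigenfunction of this solution.
\end{cor}

\begin{proof}
Take $f_j=KG_{jk}$, with $G_{jk}$ from Theorem \ref{BA} on $V'$ and $K>0$. For $n\le N+1$, consider the Wronskian matrix of $f_1,\dots,f_n$. After its rows and columns are rescaled by scalar functions, it equals the Vandermonde matrix $(j^{i-1})$ up to $O(1/k)$. Fix $k$ so large that all these matrices are invertible on $\overline V$. For large $K$ they stay invertible when $f_i$ is replaced by $\theta_i$ for $i\le N$.

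Now apply Proposition \ref{DT} repeatedly. The product $T_n$ of the first $n$ operators $T$ is monic of order $n$ and annihilates $\theta_1,\dots,\theta_n$. So $T_nf$ is the quasiwronskian of $\theta_1,\dots,\theta_n,f$. The functions $T_n\theta_{n+1}$ and $G[N]=T_Nf_{N+1}$ are Schur complements in invertible matrices, so they are invertible and every step is defined. The difference $v[N]-v$ is $-2$ times the coefficient of $\p^{N-1}$ in $T_N$, which gives the formula. If $C_i$ is constant, the $i$th new entry of $q$ is zero and can be discarded.
\end{proof}

\begin{rem}
For the zero seed, $v[N]$ is the quasiwronskian formula of \cite{MLC}. The new content of Corollary \ref{QW} is that suitable eigenfunctions exist for every smooth seed and every $N$.
\end{rem}

\section{The extended nc mKP equation}

The next proposition is the nc form of the gauge transformation in \cite{OC,XZ2,LLJZ}. It is an identity of differential algebra and does not depend on the nature of the noncommutativity.

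\begin{prop}\label{gauge}
Let $G,\phi,\psi$ be arbitrary smooth functions, with $G$ invertible. Define $w,W,q,r$ by \eqref{MT}, put $\Omega=-\psi$, and define $u$ and $s$ by
\begin{equation}\label{us}
G_y=G_{xx}+uG,\qquad G_t+4G_{xxx}+6uG_x+3(u_x+s)G=q\Omega .
\end{equation}
Then $W_x-w_y+[w,W]=0$, $u=G(W-w_x-w^2)G^{-1}$, $\Omega_x=rG$, and
\begin{align}
3G^{-1}(u_y-s_x)G&=\mathcal M(w,W)+(\phi\psi)_x+[w,\phi\psi],\label{g1}\\
q_y-q_{xx}-uq&=G(\phi_y-\phi_{xx}-2w\phi_x),\label{g2}\\
L_0\Omega+2r_xG&=-(\psi_y+\psi_{xx}-2\psi_xw).\label{g3}
\end{align}
\end{prop}

\begin{proof}
The first three statements and \eqref{g2} follow from the Leibniz rule. Equation \eqref{g3} follows from $r_xG=\Omega_{xx}-\Omega_xw$.

For \eqref{g1}, note that the conjugation $X\mapsto G^{-1}XG$ turns $\p_x$ and $\p_y$ into $\nabla_x=\p_x+[w,\cdot\,]$ and $\nabla_y=\p_y+[W,\cdot\,]$. With $\hat u=W-w_x-w^2$, we have
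\begin{gather*}
\nabla_x(G^{-1}G_t)=w_t,\qquad \nabla_xW=w_y,\qquad \nabla_x\hat u=w_y-w_{xx}-2ww_x,\\
G^{-1}G_{xxx}=w_{xx}+2ww_x+w_xw+w^3 .
\end{gather*}
So \eqref{us} gives $-3G^{-1}sG=G^{-1}G_t+\phi\psi+\Lambda$, where
\[
\Lambda=4G^{-1}G_{xxx}+6\hat uw+3\nabla_x\hat u=w_{xx}+2[w,w_x]-2w^3+6Ww+3w_y .
\]
The left side of \eqref{g1} is therefore $w_t+\nabla_x(\phi\psi)+\nabla_x\Lambda+3\nabla_y\hat u$. Here
\begin{align*}
\nabla_x\Lambda&=w_{xxx}+3[w,w_{xx}]-6ww_xw+6Ww_x+3w_{xy}+3(w^2)_y,\\
3\nabla_y\hat u&=3W_y-3w_{xy}-3(w^2)_y-3[W,w_x]-3[W,w^2],
\end{align*}
and adding these terms proves \eqref{g1}.
\end{proof}

\begin{rem}
The relations \eqref{MT} fix only $v_x$, which is not enough for \eqref{KP}. For instance, $G=1$, $\phi=\psi=0$ is compatible with $v=y^2$. The missing relation is $v_y=s$. By \eqref{g1}, the main equation of \eqref{mKP} is exactly the compatibility condition of $v_x=u$ and $v_y=s$.
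\end{rem}

\section{The Miura transformation}

A smooth solution of \eqref{mKP} is called a \emph{Miura preimage} of $(v,q,r)$ if \eqref{MT} holds for some smooth invertible $G$.

\begin{thm}\label{main}
Let $U$ be a box.
\begin{enumerate}
\item[(a)] Every smooth solution of \eqref{mKP} on $U$ is a Miura preimage of a smooth solution of \eqref{KP} on $U$.
\item[(b)] Every smooth solution of \eqref{KP} on $U$ has infinitely many Miura preimages on every box $V\Subset U$.
\item[(c)] Let $\A=\R$, $M=1$ and $\theta=\sum_{n\in\mathbb Z}\exp\bigl(nx+n^2y-|n|^{5/2}\bigr)$. Then
\begin{equation}\label{ex}
v=\frac{2\theta_x}\theta,\qquad q=4\theta\left(\frac{\theta_{xxx}}\theta\right)_x,\qquad r=-\frac1\theta
\end{equation}
is a real-analytic solution of \eqref{KP} on $\R^3$. It has no real Miura preimage on any box of the form $\R\times I_1\times I_2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
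By the first equation of \eqref{mKP}, the linear system $G_x=Gw$, $G_y=GW$ is compatible. It has a smooth invertible solution on $U$, normalized by $G=1$ on a line parallel to the $t$-axis. Apply Proposition \ref{gauge}. By \eqref{g1}, there is a smooth $v$ with $v_x=u$ and $v_y=s$. Then \eqref{us} and \eqref{g3} give $E(G,\Omega)=0$, and \eqref{g2} gives $e_2=0$. Now \eqref{J} yields $e_1G=0$ and $e_3G=0$. So $(v,q,r)$ solves \eqref{KP}.
\end{proof}

\begin{proof}[Proof of (b)]
Take an invertible $G=G_k$ from Theorem \ref{BA}, and put $\phi=G^{-1}q$ and $\psi=-\Omega_k$. Then Proposition \ref{gauge} returns the given $q$ and $r$, with $u=v_x$ and $s=v_y$. The left sides of \eqref{g1}--\eqref{g3} vanish, so \eqref{mKP} holds. By \eqref{asy}, $w=k-v_x/(2k)+O(k^{-2})$. Hence infinitely many of these preimages are distinct.
\end{proof}

\begin{proof}[Proof of (c)]
The function $\theta$ is entire, positive on $\R^2$ and even in $x$, and $\theta_y=\theta_{xx}$. For the zero seed its defect is $4\theta_{xxx}$. So Proposition \ref{DT} shows that \eqref{ex} is a solution. Suppose that it has a real Miura preimage on $\R\times I_1\times I_2$.

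\emph{Reduction to a linear equation.} By \eqref{g1}, $s-v_y$ is independent of $x$. Fix $y\in I_1$, and multiply $G$ and $\Omega=-\psi$ by $\exp\bigl(3\int(s-v_y)\,dt\bigr)$. Then $BG=q\Omega$ and $\Omega_x=rG$. Put $g=-\theta\Omega$ and $T=\p-\theta_x/\theta$, so that $Tg=\theta(g/\theta)_x=G$ and $qrg=q\Omega$. By \eqref{int}, $T(g_t+4g_{xxx})=0$. Thus, for some smooth function $\alpha(t)$,
\begin{equation}\label{airy}
g_t+4g_{xxx}=\alpha(t)\,\theta(x).
\end{equation}

Since $G$ has no zeros, we may assume that $g/\theta$ is strictly increasing in $x$. The substitution $g(x,t)\mapsto-g(-x,-t)$ preserves this property and the form of \eqref{airy}. So we may also assume that $g(x_*,t_*)>0$ at some point. Then there are $\varepsilon,\delta,K>0$ such that
\begin{equation}\label{pos}
g\ge\varepsilon\theta>0,\qquad g_t+4g_{xxx}\le Kg\qquad\text{for }x\ge x_*,\ |t-t_*|\le\delta .
\end{equation}

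\emph{A growth bound.} We use the classical test function method. For large $R$, let
\[
p=R\bigl(1-(t-t_*)^2/\delta^2\bigr)-(x-x_*),\qquad \Delta=\{x\ge x_*,\ p\ge0\},\qquad m=\bigl\lceil(K+2/\delta)^{1/2}R^{3/2}\bigr\rceil\ge4 .
\]
On $\Delta$ we have $p\le R$ and $|p_t|\le2R/\delta$. Also $4m(m-1)(m-2)\ge\frac32m^3$. Hence $\rho=p^m$ satisfies
\[
-\rho_t-4\rho_{xxx}-K\rho=p^{m-3}\bigl(4m(m-1)(m-2)-mp_tp^2-Kp^3\bigr)\ge p^{m-3}.
\]
Multiply by $g$, integrate by parts over $\Delta$ and use \eqref{pos}. Boundary terms occur only on $x=x_*$, and we obtain
\[
\iint_\Delta g\,p^{m-3}\,dx\,dt\le4\int_{t_*-\delta}^{t_*+\delta}(g\rho_{xx}-g_x\rho_x+g_{xx}\rho)\big|_{x=x_*}dt\le Cm^2R^m ,
\]
with $C$ independent of $R$. On the rectangle $|t-t_*|\le\delta/2$, $R/4\le x-x_*\le R/2$, we have $p\ge R/4$. Therefore
\[
\min_{R/4\le x-x_*\le R/2}\theta(x)\le C'm^2R^24^m=\exp\bigl(O(R^{3/2})\bigr).
\]
However, the single term with $n=\lfloor x^{3/5}\rfloor$ shows that $\log\theta(x)\ge x^{8/5}-O(x^{3/2})$ as $x\to+\infty$. This is a contradiction.
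\end{proof}

\begin{rem}
Take $\A=\R$ and $M=0$ in (b). Then every smooth real solution of the ordinary potential KP-II equation is, on each relatively compact box, the Miura transform of a smooth real solution of the mKP equation.
\end{rem}

\section{Conclusions and discussions}

We have extended the Miura transformation of \cite{MLC} from two families of quasideterminant solutions to all smooth solutions, and we have inverted it. On relatively compact boxes there is no obstruction to the inversion, whatever the size of the solution or the number of sources. On boxes that contain the whole $x$-axis, a real preimage can fail to exist. The eigenfunctions used for the inversion also make variation of constants available on every smooth seed.

Propositions \ref{DT} and \ref{gauge} are purely algebraic. The existence proof, in contrast, is given for finite-dimensional algebras and does not cover Moyal products. It also relies on $L$ being a heat operator, so the KP-I equation needs a different argument. We leave open these cases, the higher flows of the hierarchy, and a description of the range of the Miura transformation on $\R^3$.

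\appendix
\section*{Appendix: Proof of Lemma \ref{sym}}

Write $\kappa=\lambda'+i\beta$ with $\lambda'=\lambda-1\ge1$. Then $|\kappa|\ge\lambda'$ and
\[
\re(\eta-\kappa^2)=2\lambda-1+\beta^2,\qquad
-\re b(\kappa)=4(k^3-\lambda'^3)+12\lambda'\beta^2\ge12\lambda'(\lambda'+\beta^2)\ge12\lambda'|\kappa| .
\]
This bounds the first three terms. For the last term, write $\eta=\lambda^2+i\nu$ with $\nu\in(2\pi/P)\mathbb Z$, and put $\alpha=\re\mu\ge\lambda$. Since $(\operatorname{Im}\mu)^2=\alpha^2-\lambda^2$, we have
\[
|\mu|^2\le2\alpha^2,\qquad \nu^2=4\alpha^2(\alpha^2-\lambda^2),\qquad \re\mu^3=3\lambda^2\alpha-2\alpha^3\le\lambda^3 .
\]

\subsection*{A. The root $z=\mu$}
Here $\re b(\mu)\le4(\lambda^3-k^3)=-4\lambda$ and $|\kappa+\mu|\ge\alpha$. So the last term is at most $3/(4\lambda)$.

\subsection*{B. The root $z=-\mu$}
Here $\re b(-\mu)=4(2\alpha^3-3\lambda^2\alpha-k^3)$. This function of $\alpha$ increases on $[\lambda,\infty)$, is negative at $5\lambda/4$ and is positive at $2\lambda$. Let $\alpha_*\in(5\lambda/4,2\lambda)$ be its zero. Then
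\begin{equation}\label{low}
|b(-\mu)|\ge4|\alpha-\alpha_*|\,(2\alpha^2+2\alpha\alpha_*+2\alpha_*^2-3\lambda^2)\ge8\lambda^2|\alpha-\alpha_*| .
\end{equation}
The frequencies to be avoided are $\pm\nu_*$, where $\nu_*=2\alpha_*(\alpha_*^2-\lambda^2)^{1/2}>\lambda^2$. For large $\lambda$ we can choose $P\in[P_0,2P_0]$ with $\nu_*P/(2\pi)\in\mathbb Z+\frac12$. Every frequency $\nu$ then satisfies $\bigl||\nu|-\nu_*\bigr|\ge\pi/(2P_0)$, so
\[
\frac{\pi\lambda^2}{2P_0}\le|\nu^2-\nu_*^2|=4|\alpha-\alpha_*|(\alpha+\alpha_*)(\alpha^2+\alpha_*^2-\lambda^2).
\]
If $\alpha\le3\lambda$, the right side is at most $240\lambda^3|\alpha-\alpha_*|$. If $\alpha>3\lambda$, then $|\alpha-\alpha_*|\ge\lambda$. In both cases \eqref{low} gives $|b(-\mu)|\ge\lambda/C$.

Finally, $|\kappa-\mu|\ge\alpha-\lambda+1$. If $\alpha\ge9\lambda/8$, then $|\mu|^2/|\kappa-\mu|^2\le162$, and the required bound follows. If $\alpha<9\lambda/8$, then $|\mu|^2/|\kappa-\mu|^2\le3\lambda^2$. In this case $|\alpha-\alpha_*|\ge\lambda/8$, so \eqref{low} gives $|b(-\mu)|\ge\lambda^3$, and the bound follows again. \qed

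\begin{thebibliography}{99}

\bibitem{GGRW} I Gelfand, S Gelfand, V Retakh and R L Wilson 2005 {\it Adv. Math.} {\bf 193} 56

\bibitem{GN} C R Gilson and J J C Nimmo 2007 {\it J. Phys. A} {\bf 40} 3839

\bibitem{GNS} C R Gilson, J J C Nimmo and C M Sooman 2008 {\it J. Phys. A} {\bf 41} 085202

\bibitem{Mel} V K Mel'nikov 1989 {\it Commun. Math. Phys.} {\bf 126} 201

\bibitem{CDM} O Chvartatskyi, A Dimakis and F M\"uller-Hoissen 2016 {\it Lett. Math. Phys.} {\bf 106} 1139

\bibitem{WLL} H Wu, J Liu and C X Li 2017 {\it Theor. Math. Phys.} {\bf 192} 982

\bibitem{MLC} K Muhammad, C X Li and M Cui 2024 The extended versions of the noncommutative KP and mKP equations and Miura transformation, arXiv:2404.11391

\bibitem{GHSS} F Gesztesy, H Holden, E Saab and B Simon 1991 {\it J. Funct. Anal.} {\bf 98} 211

\bibitem{OR} W Oevel and C Rogers 1993 {\it Rev. Math. Phys.} {\bf 5} 299

\bibitem{Kup} B A Kupershmidt 2000 {\it KP or mKP} (American Mathematical Society)

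\bibitem{DM} A Dimakis and F M\"uller-Hoissen 2006 {\it J. Phys. A} {\bf 39} 9169

\bibitem{OC} W Oevel and S Carillo 1998 {\it J. Math. Anal. Appl.} {\bf 217} 161

\bibitem{XZ2} T Xiao and Y Zeng 2006 {\it J. Phys. A} {\bf 39} 139

\bibitem{LLJZ} X Liu, R Lin, B Jin and Y Zeng 2009 {\it J. Math. Phys.} {\bf 50} 053506

\bibitem{GSS} F Gesztesy, W Schweiger and B Simon 1991 {\it Trans. Amer. Math. Soc.} {\bf 324} 465

\bibitem{KPST} T Kappeler, P Perry, M Shubin and P Topalov 2005 The Miura map on the line, arXiv:math/0506411

\bibitem{Wick} M V Wickerhauser 1987 {\it Commun. Math. Phys.} {\bf 108} 67

\bibitem{KM} C E Kenig and Y Martel 2006 {\it Trans. Amer. Math. Soc.} {\bf 358} 2447

\bibitem{Pom} L Pompili 2024 On the B\"acklund transform and the stability of the line soliton of the KP-II equation on $\R^2$, arXiv:2412.12530

\bibitem{SU} J Sylvester and G Uhlmann 1987 {\it Ann. of Math.} {\bf 125} 153

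\bibitem{Hah} P H\"ahner 1996 {\it J. Differential Equations} {\bf 128} 300

\bibitem{Dic} L A Dickey 2003 {\it Soliton Equations and Hamiltonian Systems}, 2nd edn (World Scientific)

\bibitem{XZ1} T Xiao and Y Zeng 2004 {\it J. Phys. A} {\bf 37} 7143

\end{thebibliography}
\end{document}
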